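\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\indent {\bf Proof.}}{\hfill \rule{.75em}{.75em}\bigskip}
\newenvironment{proofof}{\indent {\bf Proof of}}{\hfill \rule{.75em}{.75em}\bigskip}

\begin{document}
\begin{frontmatter}

\title{Substitute Valuations: A Short Proof of the Dimension Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajek showed that the set of substitute valuations on $K$ goods contains polyhedrons whose dimension is almost exponential with base two in $K$. A short proof is given here, starting from the definition of a substitute valuation. It needs no characterization theorem and no results or tables from coding theory. The dimension obtained is about $2^K/K$, roughly twice the original general bound, and a single formula also covers the special bounds for 16 and 24 goods.
\end{abstract}

\end{frontmatter}

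\section{Introduction}

A buyer treats goods as substitutes if making some of them more expensive never causes the buyer to give up the others. Kelso and Crawford \cite{KC} made this precise for indivisible goods, and the property has since become a standard hypothesis in the study of ascending auctions and market clearing prices \cite{GS}. It is therefore natural to ask how many numbers a buyer needs in order to describe a substitute valuation.

Hajek \cite[Section 6]{Hajek} gave a geometric answer. For every $K\geq 2$, the set of nondecreasing substitute valuations on $K$ goods contains a polyhedron of dimension at least
\begin{equation} \label{eq.old}
2K-1+\frac{2^{K-1}-2}{K},
\end{equation}
and it contains polyhedrons of dimension 2,727 for $K=16$ and 424,607 for $K=24$. The polyhedrons consist of {\em speckled valuations}, obtained from a concave function of bundle size by slightly lowering the values of some well separated bundles. Hajek's proof, the only one we know of, relies on three outside results:
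\begin{itemize}
\item The theorem of Reijnierse, van Gellekom and Potters \cite{RGP} that submodularity and a condition on triples of goods imply the substitute property. This is a local-to-global theorem with a substantial proof (see also \cite{Murota}).
\item The Graham--Sloane bound \cite{GrahamSloane} for constant weight codes, applied separately to each even bundle size.
\item The tables of codes in \cite{BSSS}, for $K=16$ and $K=24$.
\end{itemize}

This paper keeps Hajek's idea of speckling and does without all three. Two changes make this possible. First, we do not pass through local conditions. It is enough that two distant bundles can be regrouped in {\em some} new way without loss of value, and for a speckled valuation a single move or swap does this. Second, the specks are chosen for all bundle sizes at once, odd as well as even, by one checksum modulo $K+1$. This gives enough specks that the special cases need no separate treatment.

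The ingredients have precedents. Lemma \ref{lem.regroup} is a variant of the easy half of the equivalence between $M^\natural$-concavity and the substitute property \cite{FY}, and is close to the description of substitutes by edge directions \cite{BK,DKL}. The checksum is that of Varshamov and Tenengolts \cite{VT}; Graham and Sloane use its analog modulo $K$. The counting of swaps in Lemma \ref{lem.speckled} adapts the usual check of basis exchange for sparse paving matroids, the matroids behind Knuth's lower bound \cite{Knuth}. For bundles of one fixed size, those matroids give the dimension bounds for valuated matroids in \cite{JS,Pendavingh}. None of these works is needed to follow the proof.

Section \ref{sec.background} fixes notation, Section \ref{sec.regroup} gives the regrouping condition, and Section \ref{sec.speckled} states and proves the bound. The generation algorithm and the classification for four goods in \cite{Hajek} are independent of the bound and are not treated here.

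\section{Notation and background} \label{sec.background}

The goods are $1,\ldots,K$, and a {\em bundle} is a set of goods. We write $A+k$ for $A\cup\{k\}$, $A-k$ for $A\setminus\{k\}$, and $A\triangle B$ for the symmetric difference. For $p\in\mathbb{R}^K$, let $p\cdot A=\sum_{k\in A}p_k$. Two distinct bundles $A,B$ are {\em neighbors} if $|A\setminus B|\leq 1$ and $|B\setminus A|\leq 1$.

A {\em valuation} is a real function $v$ on bundles with $v(\emptyset)=0$. At prices $p\in\mathbb{R}_+^K$, the payoff of $A$ is $u_p(A)=v(A)-p\cdot A$, and $D(p)$ is the set of bundles of maximum payoff.

\begin{defn} \cite{KC}
A valuation is a {\em substitute valuation} if, whenever $p\leq q$ and $A\in D(p)$, some $B\in D(q)$ contains every good $k\in A$ with $p_k=q_k$.
\end{defn}

Let ${\cal S}_K$ be the set of nondecreasing substitute valuations, regarded as vectors indexed by bundles. A {\em polyhedron} is a nonempty intersection of finitely many closed half-spaces, and its dimension is that of its affine hull.

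\section{Regrouping two bundles} \label{sec.regroup}

A {\em regrouping} of bundles $A,B$ is an unordered pair $\{A',B'\}\neq\{A,B\}$ with $A'\cap B'=A\cap B$ and $A'\cup B'=A\cup B$. A regrouping has the same total price as the original pair. Since each of $A',B'$ determines the other, neither of them equals $A$ or $B$.

\begin{lem} \label{lem.regroup}
Suppose that any two bundles with $|A\setminus B|\geq 2$ have a regrouping such that
\begin{equation} \label{eq.regroup}
v(A')+v(B')\geq v(A)+v(B).
\end{equation}
Then $v$ is a substitute valuation.
\end{lem}

\begin{proof}
Prices can be raised one at a time, so assume that $q$ is obtained from $p$ by raising the price of one good $i$. Given $A\in D(p)$, choose $B\in D(q)$ with $|A\triangle B|$ minimum. Suppose, for a contradiction, that $B$ does not contain $A-i$.

Then $B\neq A$, so $A\notin D(q)$. Thus the price increase cost $A$ strictly more than it cost $B$, which means $i\in A\setminus B$. Hence $|A\setminus B|\geq 2$. Take a regrouping satisfying \eqref{eq.regroup}, labeled so that $i\in A'\setminus B'$. As $i$ is in neither $B$ nor $B'$,
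$$
u_p(A')+u_q(B')=u_p(A')+u_p(B')\geq u_p(A)+u_p(B)=u_p(A)+u_q(B).
$$
Since $u_p(A')\leq u_p(A)$, it follows that $B'\in D(q)$. But $A\cap B\subseteq B'\subseteq A\cup B$ and $B'\neq B$, so $A\triangle B'$ is a proper subset of $A\triangle B$. This contradicts the choice of $B$.
\end{proof}

\section{Speckled valuations} \label{sec.speckled}

\begin{prop} \label{prop.main}
For every $K\geq 2$, the set ${\cal S}_K$ contains a polyhedron of each dimension up to
\begin{equation} \label{eq.new}
2K-1+\left\lceil\frac{2^K-K-2}{K+1}\right\rceil .
\end{equation}
This number is at least \eqref{eq.old}. It equals 3,885 for $K=16$ and 671,135 for $K=24$.
\end{prop}

The proposition contains all three of Hajek's assertions. The valuations used to prove it are as follows.

Sort the $2^K-K-2$ bundles with $2\leq|A|\leq K-1$ by the checksum $\sum_{k\in A}k$ modulo $K+1$, and let $\cal C$ be a largest class. Then
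\begin{equation} \label{eq.C}
|{\cal C}|\geq\frac{2^K-K-2}{K+1}.
\end{equation}
The checksums of two neighbors differ by $i-k$ for distinct $i,k\in\{0,1,\ldots,K\}$, with $0$ standing for no good. Therefore {\em no two members of $\cal C$ are neighbors}.

Choose parameters $\mu_1,\ldots,\mu_K\in[2K,2K+1]$, $\beta_2,\ldots,\beta_K\in[0,\frac12]$, and $\gamma_A\in[0,\frac12]$ for $A\in{\cal C}$. Set $\beta_0=\beta_1=0$ and $\gamma_A=0$ for $A\notin{\cal C}$, and define
$$
v(A)=\mu\cdot A-|A|^2-\beta_{|A|}-\gamma_A .
$$

\begin{lem} \label{lem.speckled}
For every choice of the parameters, $v\in{\cal S}_K$.
\end{lem}

\begin{proof}
Clearly $v(\emptyset)=0$. Adding a good to a bundle raises $v$ by at least $2K-(2K-1)-1=0$, so $v$ is nondecreasing. It remains to find a regrouping satisfying \eqref{eq.regroup} when $|A\setminus B|\geq 2$. We may assume $|A|\geq|B|$, because otherwise $|B\setminus A|>|A\setminus B|$ and the two bundles can be interchanged. The terms involving $\mu$ cancel in \eqref{eq.regroup}.

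{\em Case 1: $|A|\geq|B|+2$.} Move any good of $A\setminus B$ from $A$ to $B$. The sum of the squared sizes falls by $2(|A|-|B|-1)\geq 2$, while the four $\beta$ and $\gamma$ terms of the new pair total at most 2. So this is a regrouping that satisfies \eqref{eq.regroup}.

{\em Case 2: $|A|\leq|B|+1$.} Here $B\setminus A$ is nonempty; fix $k\in B\setminus A$. For $j\in A\setminus B$, let
$$
A_j=A-j+k,\qquad B_j=B+j-k.
$$
This is a regrouping, since $A_j$ meets both $A\setminus B$ and $B\setminus A$. It preserves the two sizes, so it satisfies \eqref{eq.regroup} if neither $A_j$ nor $B_j$ is in $\cal C$.

Suppose no $j$ has this property. The bundles $A_j$ are pairwise neighbors, so at most one is in $\cal C$, and the same goes for the $B_j$. Hence $A\setminus B$ has exactly two elements, which can be named $i,j$ so that $A_i,B_j\in{\cal C}$. But
$$
A_i\setminus B_j=\{k\},\qquad B_j\setminus A_i=(B\setminus A)-k,
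$$
and $|B\setminus A|\leq|A\setminus B|=2$. So $A_i$ and $B_j$ are neighbors, a contradiction.

Lemma \ref{lem.regroup} now shows that $v$ is a substitute valuation.
\end{proof}

\begin{proofof} {\bf Proposition \ref{prop.main}.}
The parameters range over a box of dimension $2K-1+|{\cal C}|$, and $v$ is an affine function of them. This function is one-to-one. Indeed, the values on singletons determine $\mu$. For $2\leq L\leq K$ some bundle of size $L$ is outside $\cal C$ (the full bundle if $L=K$, and one of any two neighbors of size $L$ otherwise), and its value determines $\beta_L$. The values on $\cal C$ then determine $\gamma$.

By Lemma \ref{lem.speckled}, the image of the box is a polyhedron in ${\cal S}_K$ of dimension $2K-1+|{\cal C}|$, and its faces supply every smaller dimension. With \eqref{eq.C}, this proves the first statement. Since $2^{K-1}\geq 2(K-1)$,
$$
\frac{2^K-K-2}{K+1}-\frac{2^{K-1}-2}{K}
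=\frac{(K-1)2^{K-1}-K^2+2}{K(K+1)}
\geq\frac{(K-2)^2}{K(K+1)}\geq 0,
$$
which proves the second. Finally, \eqref{eq.new} is $31+3{,}854$ for $K=16$ and $47+671{,}088$ for $K=24$.
\end{proofof}

\begin{rem}
Hajek's conclusion about presenting valuations follows by his argument, with the new bound. Suppose an algorithm turns each input $x\in\mathbb{R}^n$ into a valuation $H(x)x$, where every entry of the matrix $H(x)$ takes at most countably many values as $x$ varies. The outputs then lie in countably many subspaces of dimension at most $n$. Such subspaces meet a polyhedron of dimension greater than $n$ in a set of relative measure zero. So if every member of ${\cal S}_K$ is an output, then $n$ is at least \eqref{eq.new}. For each $\epsilon>0$, this exceeds $2^{(1-\epsilon)K}$ once $K$ is large.
\end{rem}

\section{Discussion}

The only property of $\cal C$ used in Lemma \ref{lem.speckled}, apart from the sizes of its members, is that it contains no two neighbors. Hajek's families have this property too: their members have even size, and two members of equal size are at Hamming distance at least four. Leaving out the odd sizes keeps specks of different sizes apart, but it discards half of the bundles. The checksum keeps them apart at the smaller cost of using the modulus $K+1$ in place of $K$.

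No construction can improve \eqref{eq.new} by more than a constant factor. The values of a substitute valuation on the bundles of size $L$ form a valuated matroid (see \cite{FY,Murota}). Pendavingh \cite{Pendavingh} shows that for $L\geq 3$ the set of these has dimension at most $\frac{3}{K-L+3}\binom{K}{L}$. Summing over $L$ bounds the dimension of any polyhedron in ${\cal S}_K$ by $6\cdot 2^K/(K+1)+O(K^2)$. It would be interesting to determine the correct constant.

\end{document}
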